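\documentclass[a4paper,12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,bm,enumerate,hyperref}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\W}{\mathcal W}
\newcommand{\p}{\bm p}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}

\title{Sharp Limit Theorems for BMT Independence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove a Berry--Esseen theorem in Wasserstein distance for BMT independent variables. It needs only finite variances and is uniform in the independence graph. With a finite moment of order $p\in(2,3]$ the rate is $N^{1/p-1/2}$, and this is optimal. We also prove that, along any convergent sequence of graphs, the row sums of an array with identically distributed rows converge whenever their classical counterparts converge to a law of finite variance. The summands need not have any moments. Both theorems hold for the bigraph independence of Gilliers and Jekel, which mixes all five natural independences. Finally, we show that the expected theorem for arbitrary infinitely divisible limits is false, even for mixtures of Boolean and tensor independence.
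\end{abstract}

\tableofcontents

\section{Introduction}

Non-commutative probability has five natural notions of independence: tensor, free, Boolean, monotone and antimonotone \cite{Mu}. There are also mixed notions, in which a graph prescribes the relation between each pair of variables. Early examples are the $\Lambda$-freeness, or $\varepsilon$-independence, of M{\l}otkowski \cite{Ml} and the BM independence of Wysocza\'nski \cite{Wy}. This paper asks how much of the classical theory of sums survives in such a mixture.

Arizmendi, Mendoza and Vazquez-Becerra \cite{AMV} introduced BMT independence, which mixes the Boolean, monotone and tensor notions along a digraph. Their central limit theorem \cite[Theorem 5.3]{AMV} assumes uniformly bounded moments of all orders. It computes each fixed moment of the normalized sum, up to $O(N^{-1/2})$, as a subgraph count. They prove a Poisson limit theorem of the same kind. C\'ebron, Oliveira Santos and Youssef \cite{COY} then obtained a central limit theorem for $\varepsilon$-independence along convergent graph sequences. For a mixture with no tensor relations, Jekel, Oussi and Wysocza\'nski \cite[Theorem 1.1]{JOW} proved much more: along a convergent sequence of digraphs with $N_n$ vertices, the convolutions of $\mu_n$ converge whenever the Boolean powers $\mu_n^{\uplus N_n}$ do. Most recently, Gilliers and Jekel \cite{GJ} defined bigraph independence, which contains both BMT independence and $\varepsilon$-independence. The first question in their paper asks for its limit theorems. They expect analogues of the results of \cite{COY} and \cite{JOW}, and they single out unbounded supports as the main difficulty.

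Our first contribution is a quantitative central limit theorem. Let $\Gamma_G$ be the law of the normalized sum of symmetric Bernoulli variables that are independent according to a digraph, or bigraph, $G$ on $N$ vertices. Theorem \ref{thm:BE} implies that if the Bernoulli law is replaced by any centered law $\mu$ of variance one, then the law of the normalized sum lies within Wasserstein distance
\[
14\Big(\int|x|^p\,d\mu\Big)^{1/p}N^{1/p-1/2},\qquad 2\le p\le3,
\]
of $\Gamma_G$. The theorem allows different distributions and gives a central limit theorem under Lindeberg's condition. The exponent is optimal for every $p\in(2,3]$, and the rate $N^{-1/6}$ is attained by a fixed two-point law (Proposition \ref{prop:sharp}). So the error $N^{-1/2}$ for individual moments does not pass to distributions. Rates were known for particular graphs, where they can be better; see \cite{AS,ABT,MS} for the Boolean and monotone cases. We know of no earlier bound valid for all graphs.

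Our second contribution, Theorem \ref{thm:general}, concerns triangular arrays. If $\mu_n^{*N_n}$ converges weakly to a law of finite variance, then the sums converge along every convergent sequence of bigraphs. No moments of $\mu_n$ are assumed. This covers the Poisson limit theorem and the whole domain of attraction of the normal law.

Our third contribution, Theorem \ref{thm:counter}, shows that the variance hypothesis on the limit cannot simply be dropped. We construct a convergent sequence of undirected graphs and finitely supported laws $\mu_n$ such that $\mu_n^{*N_n}$ and $\mu_n^{\uplus N_n}$ converge, while the BMT sums do not. Thus the analogue of \cite[Theorem 1.1]{JOW} expected in \cite{GJ} holds for limits of finite variance and fails in general.

Section 2 fixes notation. Section 3 sets up an operator model for sums of unbounded variables. Sections 4, 5 and 6 contain the three results in the order above, and Section 7 lists what remains open.

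\section{Partitions, Graphs and Transforms}

We first describe the graphs and their convergence, and then recall the analytic facts that we use.

\subsection{Partitions and bigraphs}

We write $P(m)$ for the partitions of $[m]=\{1,\dots,m\}$, $P_2(m)$ for the pairings, and $\#\pi$ for the number of blocks of $\pi$. Two distinct blocks \emph{cross} if there are $i<j<k<l$ with $i,k$ in one and $j,l$ in the other.

\begin{defn}
A \emph{bigraph} $G=(V,E,F)$ is a finite loopless digraph $(V,E)$ together with a symmetric set $F\subset E$. It is a \emph{BMT graph} if $F$ consists of all $(v,w)\in E$ with $(w,v)\in E$.
\end{defn}

A BMT graph is just a digraph. Two vertices with no edge, one edge or two edges between them stand for Boolean, monotone or tensor independent variables. In a general bigraph, the double edges outside $F$ stand for free pairs.

\begin{defn}
For $\pi\in P(m)$, a map $c:\pi\to V$ is a \emph{homomorphism} if, for all distinct blocks $B,B'$,
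\begin{enumerate}
\item[(H1)] $(c(B),c(B'))\in E$ whenever some $k\in B$ satisfies $\min B'<k<\max B'$;
\item[(H2)] $(c(B),c(B'))\in F$ whenever $B$ and $B'$ cross.
\end{enumerate}
Let $\tau(\pi,G)$ be the number of homomorphisms divided by $|V|^{\#\pi}$. A sequence of bigraphs $G_n$ is \emph{convergent} if $|V_n|\to\infty$ and $\tau(\pi)=\lim_n\tau(\pi,G_n)$ exists for every $\pi$.
\end{defn}

This is implied by the convergence of all homomorphism densities, which is the hypothesis proposed in \cite{GJ}.

\subsection{Transforms}

For a non-zero measure $\eta$ on $\R$ of mass at most one, put
\[
g_\eta(z)=\int\frac{d\eta(x)}{z-x},\qquad K_\eta(z)=z-\frac1{g_\eta(z)},\qquad \Im z>0.
\]
By the Nevanlinna representation, $\eta\mapsto K_\eta$ is a bijection onto the analytic functions with $\Im K\le0$. Among these measures, vague convergence is equivalent to pointwise convergence of $K$. Boolean convolution is defined by $K_{\eta\uplus\theta}=K_\eta+K_\theta$ \cite{SW}, so it is vaguely continuous. A probability measure $\mu$ has
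\begin{equation}\label{eq:nev}
K_\mu(z)=\gamma+\int\frac{1+tz}{z-t}\,d\sigma(t)
\end{equation}
for a unique real $\gamma$ and finite measure $\sigma$. We always write $d\rho=(1+t^2)\,d\sigma$. The variance of $\mu$ is $\rho(\R)$. When it is finite, $K_\mu(z)=\int x\,d\mu+\int(z-t)^{-1}d\rho(t)$ \cite{Ma}.

Let $\mu_n$ have the pair $(\gamma_n,\sigma_n)$ and let $N_n\to\infty$. By \cite[Theorem 6.3]{BP}, $\mu_n^{*N_n}$ converges weakly if and only if $\mu_n^{\uplus N_n}$ does, that is, if and only if
\begin{equation}\label{eq:BP}
N_n\gamma_n\to\gamma\quad\text{and}\quad N_n\sigma_n\to\sigma\ \text{weakly}
\end{equation}
for some pair $(\gamma,\sigma)$. The classical limit is then the infinitely divisible law with L\'evy--Khintchine pair $(\gamma,\sigma)$. Its variance is $\rho(\R)$, and its L\'evy measure is $t^{-2}d\rho(t)$ on $\R\setminus\{0\}$.

The Wasserstein distance $W_1(\mu,\nu)$ is the $L^1(\R)$ distance between the distribution functions of $\mu$ and $\nu$.

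\section{Construction of Sums of Independent Operators}

In this section we realize independent variables on a space of words and define their sum when they are unbounded. A model on words is due to Gilliers and Jekel \cite[Section 3]{GJ}. We verify the properties that we need in our own conventions.

\subsection{The space of words}

Fix a bigraph $G$. A \emph{word} is an element of the monoid generated by $V$ with the relations $vw=wv$ for $(v,w)\in F$. This monoid is cancellative. A word is \emph{admissible} if each of its representatives $v_1\cdots v_n$ has $v_i\ne v_{i+1}$ for all $i$, and $(v_i,v_j)\in E$ whenever $i<j$ and $v_i\ne v_j$. Let $\W$ be the set of admissible words and let $\W_v=\{\omega:v\omega\in\W\}$. The sets $\W_v$ and $v\W_v$ are disjoint. Their union consists of the admissible words all of whose letters $w\neq v$ satisfy $(v,w)\in E$.

Let $H_v=\mathbb C\xi_v\oplus H_v^\circ$ be Hilbert spaces with unit vectors $\xi_v$, and let $P_v$ be the projection onto $\mathbb C\xi_v$. Put
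\[
H=\bigoplus_{\omega\in\W}H_\omega^\circ,\qquad H^\circ_{v_1\cdots v_n}=H_{v_1}^\circ\otimes\cdots\otimes H_{v_n}^\circ,
\]
where different representatives are identified by flipping commuting factors. The empty word gives a unit vector $\Omega$. For an operator $A$ on $H_v$, let $\iota_v(A)$ act as $A\otimes1$ on $H_\omega^\circ\oplus H_{v\omega}^\circ=H_v\otimes H_\omega^\circ$ for each $\omega\in\W_v$, and as zero on the other summands. This defines a $*$-homomorphism on $B(H_v)$. It also takes unbounded self-adjoint operators to self-adjoint operators.

\begin{lem}\label{lem:moments}
There are numbers $\chi(\pi,c)\in\{0,1\}$, depending only on $G$, such that for $A_j\in B(H_{v_j})$
\[
\ip{\iota_{v_1}(A_1)\cdots\iota_{v_m}(A_m)\Omega}{\Omega}
=\sum_\pi\chi(\pi,c)\prod_{\{j_1<\dots<j_r\}\in\pi}\ip{A_{j_1}P^\perp A_{j_2}\cdots P^\perp A_{j_r}\xi}{\xi}.
\]
The sum is over the $\pi\in P(m)$ on whose blocks $j\mapsto v_j$ is constant, and $c:\pi\to V$ is the induced map. If $c$ is injective, or if $G$ is a BMT graph, then $\chi(\pi,c)=1$ exactly when $c$ is a homomorphism.
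\end{lem}

\begin{proof}
Split each $A_j$ into $PA_jP$, $P^\perp A_jP$, $P^\perp A_jP^\perp$ and $PA_jP^\perp$. The first term keeps a word $\omega$ provided $v_j\omega$ is admissible. The other three create, modify and remove a leading letter $v_j$. Expand the product and apply it to $\Omega$. A term contributes only if all its steps are allowed and every created letter is removed. Put the positions acting on the same letter in one block, and make the positions of the first type singletons. The resulting partition determines the term, whose value is the displayed product. Let $\chi(\pi,c)=1$ if $\pi$ arises in this way.

In the two special cases a vertex cannot occur twice in a word; for BMT graphs see the next proof. At a position $k\in B$, the other letters present belong to the blocks $B'$ with $\min B'<k<\max B'$. The step is allowed exactly when $(c(B),c(B'))\in E$ for all these blocks and the letter of $B$ commutes with those created after it. The latter blocks cross $B$, and every crossing pair occurs in this way. These conditions are (H1) and (H2).
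\end{proof}

\begin{prop}\label{prop:model}
If $G$ is a BMT graph, the algebras $\iota_v(B(H_v))$ are BMT independent with respect to $(V,E)$. In general they are bigraph independent in the sense of \cite{GJ}. That is, the moment in Lemma \ref{lem:moments} equals $\sum_\pi\prod_{B\in\pi}\kappa_B$, where $\kappa_B$ is the free cumulant of $(A_j)_{j\in B}$, and $\pi$ is required to satisfy (H2) for all pairs of blocks and (H1) for the pairs with $c(B)\ne c(B')$.
\end{prop}

In the notation of \cite{GJ}, $\mathcal E_2=F$ and $\mathcal E_1$ is the reverse of $E$ with all loops added.

\begin{proof}
Let $G$ be a BMT graph. Every letter between two consecutive occurrences of $v$ in an admissible word would commute with $v$, so no letter is repeated. Two admissible orderings of the same set differ only on commuting pairs, so they give the same word. Hence $H$ is a subspace of $\bigotimes_vH_v$. On it, $\iota_v(A)$ is the tensor product of $A$ at $v$, the identity at each $w$ with $(v,w)\in E$, and $P_w$ at the other vertices. These operators are BMT independent by \cite[Theorem 4.4]{AMV}.

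In general, Lemma \ref{lem:moments} shows that the mixed moment depends only on the moments of the ordered subproducts of the $A_j$ with a common vertex. We may therefore use the free Fock model of \cite{GSS}. Replace $H_v$ by the full Fock space over an orthonormal basis $(e_B)$, indexed by the non-empty subsets of $\{j:v_j=v\}$. Replace $A_j$ by the sum of four terms: $\kappa_{\{j\}}1$, the creation of $e_{\{j\}}$, the map $e_B\mapsto e_{B\cup\{j\}}$ on the first factor, and the removal of a first factor $e_B$ with weight $\kappa_{B\cup\{j\}}$. The free moment-cumulant formula shows that the relevant moments are unchanged. Now $H$ is spanned by words whose letters carry basis vectors and in which equal vertices may be adjacent. Expand the four terms as in Lemma \ref{lem:moments}. A partition has weight $\prod_B\kappa_B$. Blocks with different vertices must satisfy (H1) and (H2), and blocks with the same vertex must not cross. This is the stated formula.
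\end{proof}

\subsection{Unbounded variables}

\begin{defn}
Given probability measures $\mu_v$, let $a_v$ be multiplication by $x$ on $H_v=L^2(\mu_v)$, with $\xi_v=1$. The \emph{$G$-sum} is $S=\sum_v\iota_v(a_v)$, defined on the intersection of the domains. A \emph{law of the $G$-sum} is the spectral measure at $\Omega$ of a self-adjoint extension of $S$.
\end{defn}

We will see that a law always exists, and that it is unique when the variances are finite. For compactly supported $\mu_v$ it is the usual distribution of the sum, by Proposition \ref{prop:model}. We write $g_S$ for its Cauchy transform.

We use the standard operator realization of \eqref{eq:nev}. Below, $f\xi^*$ is the operator $\psi\mapsto\ip\psi\xi f$, and $T$ is multiplication by $t$ on $L^2(\rho)$, extended by $T\xi=0$.

\begin{lem}\label{lem:arrow}
Let $\mu$ have the pair $(\gamma,\sigma)$ and let $R>0$. On $\mathbb C\xi\oplus L^2(\rho)$ put $b=1_{[-R,R]}$ and
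\begin{gather*}
\alpha^R=\gamma+\int_{|t|\le R}t\,d\sigma-\int_{|t|>R}t^{-1}d\sigma,\qquad
a^R=\alpha^RP+b\xi^*+\xi b^*+T1_{[-R,R]},\\
Q(c\xi+f)=1_{|t|>R}\,(f+c/t).
\end{gather*}
Then $a=a^R+Q^*TQ$ is self-adjoint and does not depend on $R$. The vector $\xi$ is cyclic for $a$, with spectral measure $\mu$.
\end{lem}

\begin{proof}
We have $Q^*TQ=U^*T1_{|t|>R}\,U$, where $U=1+(t^{-1}1_{|t|>R})\xi^*$ is bounded and invertible. So $a$ is self-adjoint. Its domain is $\{c\xi+f:c+tf\in L^2(\rho)\}$, on which
\[
a(c\xi+f)=\Big(\gamma c+\int\Big(f+\frac{ct}{1+t^2}\Big)d\rho\Big)\xi+(c+tf).
\]
In particular $(z-a)\big(\xi+(z-t)^{-1}\big)=(z-K_\mu(z))\xi$. This identifies the spectral measure. It also gives cyclicity, since the functions $(z-t)^{-1}$, $z\notin\R$, are total in $L^2(\rho)$.
\end{proof}

From now on $H_v^\circ=L^2(\rho_v)$. Then $H$ is an $L^2$ space of functions of \emph{marked words}, whose letters are pairs $(v,t)$ with a \emph{mark} $t\in\R$. For $f\in L^2(\rho_v)$ and a real function $h$, put
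\[
C_v(f)=\iota_v(f\xi_v^*),\qquad D_v(h)=\iota_v(0\oplus h).
\]
Thus $D_v(h)$ multiplies by $h(t)$ on the words that can begin with $(v,t)$, and by zero on the words that cannot begin with $v$. For bounded $h$ we have $C_v(fh)=D_v(h)C_v(f)$, so
\begin{equation}\label{eq:CD}
|\ip{C_v(fh)\psi}{\psi'}|\le\|f\|\,\|\psi\|\,\|D_v(h)\psi'\|.
\end{equation}
If the variances are finite, then each $a_v-T$ is bounded. Hence $S$ is a bounded perturbation of a restriction of the real multiplication operator $D=\sum_vD_v(t)$. The functions supported on words of bounded length with bounded marks lie in the domain of $S$ and form a core for $D$. So $S$ is essentially self-adjoint, and we identify it with its closure.

\section{Central Limit Theorem}

In this section each $\mu_v$ is centered with finite variance $s_v^2$. Then
\[
S=C+C^*+D,\qquad C=\sum_vC_v(1).
\]
We compare $S$ with $S_0=C+C^*$, whose law we denote by $\Gamma_{G,s}$. By Lemma \ref{lem:moments}, this law is symmetric and
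\begin{equation}\label{eq:Gamma}
\int x^{2k}\,d\Gamma_{G,s}=\sum_{\pi\in P_2(2k)}\ \sum_{c:\pi\to V}\chi(\pi,c)\prod_{B\in\pi}s_{c(B)}^2 .
\end{equation}
It depends only on $G$ and the variances, and it is the law of the $G$-sum of the measures $\frac12(\delta_{-s_v}+\delta_{s_v})$. When all $s_v^2$ equal $1/|V|$ we write $\Gamma_G$. For a BMT graph, \eqref{eq:Gamma} then equals $\sum_{\pi\in P_2(2k)}\tau(\pi,G)$. This is the main term of \cite[Theorem 5.3]{AMV} up to $O(1/|V|)$.

\subsection{A Berry--Esseen bound}

The first step shows that a resolvent vector gives little weight to the words containing a given letter. The proof is a commutator estimate of the kind familiar for number operators.

\begin{lem}\label{lem:occupation}
Let $Y$ be $S$ or $S_0$, let $z=x+iy$ with $y\ne0$, and put $u=(z-Y)^{-1}\Omega$. For every vertex $v$ and bounded $h\ge0$,
\[
\|D_v(h)u\|\le\frac{\|h\|_{L^2(\rho_v)}}{|y|}\,\|u\|.
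\]
\end{lem}

\begin{proof}
Let $M$ be multiplication by the maximum of $h(t)^2$ over the letters $(v,t)$ of the word, or by zero if there are none. Then $M$ is bounded, $M\Omega=0$ and $D_v(h)^2\le M$. Also, $M$ commutes with $D$ and with $C_w(1)$ for $w\ne v$. Prepending $(v,t)$ increases the maximum by an amount in $[0,h(t)^2]$. Hence $|[M,C]u|\le C_v(h^2)|u|$ pointwise.

The imaginary part of $\ip{(z-Y)u}{Mu}=\ip\Omega{Mu}=0$ gives $y\ip{Mu}u=\Im\ip{[M,C]u}u$. By \eqref{eq:CD},
\[
|y|\ip{Mu}u\le\|h\|\,\|u\|\,\|D_v(h)u\|\le\|h\|\,\|u\|\,\ip{Mu}u^{1/2}.
\]
The claim follows, since $\|D_v(h)u\|^2\le\ip{Mu}u$.
\end{proof}

Resolvents were compared one variable at a time in \cite{ABT}, for Boolean and monotone sums. Lemma \ref{lem:occupation} lets us replace all the variables at once.

\begin{prop}\label{prop:compare}
For every $y>0$,
\[
\int_\R|g_S(x+iy)-g_{S_0}(x+iy)|\,dx\le\frac{2\pi}{y^2}\sum_v\int\min(|t|/y,1)\,d\rho_v(t).
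\]
\end{prop}

\begin{proof}
Put $z=x+iy$, $u=(z-S)^{-1}\Omega$ and $u_0=(\bar z-S_0)^{-1}\Omega$. Let $\Pi$ be the projection onto the words with all marks in $[-2y,2y]$, and let $C'=\sum_vC_v(1_{|t|>2y})$. Since $\Pi\Omega=\Omega$ and $\Pi C=(C-C')\Pi$,
\begin{align*}
g_S(z)-g_{S_0}(z)&=\ip{\Pi u}{(\bar z-S_0)u_0}-\ip{\Pi(z-S)u}{u_0}\\
&=\ip{\Pi Du}{u_0}-\ip{C'\Pi u}{u_0}+\ip{u}{C'\Pi u_0}.
\end{align*}
With $h=|t|^{1/2}1_{|t|\le2y}$, Lemma \ref{lem:occupation} bounds the first term by
\[
\sum_v\|D_v(h)u\|\,\|D_v(h)u_0\|\le\frac{\|u\|\|u_0\|}{y^2}\sum_v\int_{|t|\le2y}|t|\,d\rho_v.
\]
By \eqref{eq:CD} and the same lemma, each of the other two terms is at most $y^{-1}\|u\|\|u_0\|\sum_v\rho_v(|t|>2y)$ in modulus. Therefore
\[
|g_S(z)-g_{S_0}(z)|\le\frac{\|u\|\|u_0\|}{y^2}\sum_v\int\min(|t|,2y)\,d\rho_v.
\]
The spectral theorem gives $\int\|u\|^2dx=\int\|u_0\|^2dx=\pi/y$, and the Cauchy--Schwarz inequality finishes the proof.
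\end{proof}

To pass from $\rho$ to $\mu$, put $\phi(x)=\min(x^2,|x|^3)$.

\begin{lem}\label{lem:rho}
If $\mu$ is centered with finite variance $s^2$, then for $y>0$
\[
y^{-2}\int\min(|t|/y,1)\,d\rho(t)\le3\int\phi(x/y)\,d\mu(x).
\]
\end{lem}

\begin{proof}
By scaling, take $y=1$. Put $h(t)=\min(|t|,1)$ and $\theta=\int\phi\,d\mu$. If $\theta>1$, then $\int h\,d\rho\le s^2\le1+\theta\le2\theta$.

Let $\theta\le1$, and write $\theta=\theta_1+\theta_2$ according to $|x|\le1$ and $|x|>1$. Then
\[
s^2\le\theta_1^{2/3}+\theta_2\le\theta_1^{2/3}+\theta_2^{2/3}\le2^{1/3}\theta^{2/3},
\]
so $s^3\le\sqrt2\,\theta$. The vector $b=a\xi$ is the constant function $1\in L^2(\rho)$, and $a-T=b\xi^*+\xi b^*$ has Hilbert--Schmidt norm $\sqrt2s$. For self-adjoint operators with Hilbert--Schmidt difference and a $1$-Lipschitz $h$, one has $\|h(a)-h(T)\|_2\le\|a-T\|_2$ \cite{BS}. Hence
\[
\int h\,d\rho=\ip{h(T)b}b\le\ip{h(a)b}b+\sqrt2s^3=\theta+\sqrt2s^3\le3\theta.\qedhere
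\]
\end{proof}

\begin{thm}[Berry--Esseen theorem]\label{thm:BE}
Let $G$ be any bigraph, let the $\mu_v$ be centered with finite variances $s_v^2$, and let $\nu$ be the law of their $G$-sum. If $r>0$ satisfies $\sum_v\int\phi(x/r)\,d\mu_v\le1$, then
\[
W_1(\nu,\Gamma_{G,s})\le14\,r.
\]
In particular, $W_1(\nu,\Gamma_{G,s})\le14\big(\sum_v\int|x|^p\,d\mu_v\big)^{1/p}$ for $2\le p\le3$.
\end{thm}

\begin{proof}
Let $I(y)$ be the left side in Proposition \ref{prop:compare}. For $y\ge r$ we have $\phi(x/y)\le(r/y)^2\phi(x/r)$, so Lemma \ref{lem:rho} gives $I(y)\le6\pi(r/y)^2$. Every probability measure $\eta$ satisfies $\int|g_\eta'(x+iy)|\,dx\le\pi/y$. Hence $I(y)\le6\pi+2\pi\log(r/y)$ for $y<r$.

If $x$ is not an atom of $\eta$, Fubini's theorem gives
\[
\int_0^\infty\Re g_\eta(x+iy)\,dy=\frac\pi2\int\operatorname{sgn}(x-t)\,d\eta(t)=\pi\,\eta((-\infty,x])-\frac\pi2.
\]
Therefore $W_1(\nu,\Gamma_{G,s})\le\pi^{-1}\int_0^\infty I(y)\,dy\le6r+2r+6r$. The last assertion follows from $\phi(x)\le|x|^p$.
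\end{proof}

\begin{cor}[Lindeberg central limit theorem]
Let $G_n$ be arbitrary bigraphs. Let $(\mu_{n,v})_{v\in V_n}$ be centered, with variances $s_{n,v}^2$ summing to one, and suppose that $\sum_v\int_{|x|>\delta}x^2\,d\mu_{n,v}\to0$ for every $\delta>0$. Then the laws $\nu_n$ of the $G_n$-sums satisfy $W_1(\nu_n,\Gamma_{G_n,s_n})\to0$. They converge weakly if and only if \eqref{eq:Gamma} converges for every $k$. In that case the limit is the unique symmetric law with these even moments.
\end{cor}

\begin{proof}
For fixed $r$ and every $\delta>0$,
\[
\sum_v\int\phi(x/r)\,d\mu_{n,v}\le\delta r^{-3}+r^{-2}\sum_v\int_{|x|>\delta}x^2\,d\mu_{n,v}.
\]
So Theorem \ref{thm:BE} applies with any $r>0$ once $n$ is large. The moments \eqref{eq:Gamma} are at most $(2k-1)!!$. By uniform integrability and Carleman's criterion, weak convergence of $\Gamma_{G_n,s_n}$ is equivalent to convergence of its moments.
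\end{proof}

\subsection{Optimality of the rate}

We use the consistency of BMT independence \cite[Proposition 3.12]{AMV}. A disjoint union of BMT graphs corresponds to Boolean convolution, and joining two graphs by all double edges corresponds to classical convolution.

\begin{prop}\label{prop:sharp}
Let $G$ be the complete $k$-partite BMT graph with parts of size $n$, and put $N=kn$. Given a centered law $\mu$ of variance one, let $\nu$ be the law of the $G$-sum of copies of $\mu$, divided by $\sqrt N$.
\begin{enumerate}[(i)]
\item If $\mu$ is the two-point law with $K_\mu(z)=1/(z-1)$ and $n=k^2$, then $W_1(\nu,\Gamma_G)\ge\frac38N^{-1/6}$.
\item Let $2<p\le3$. There is $c>0$ such that, for every large $n$, some $k$ and some $\mu$ with $\int|x|^p\,d\mu\le3$ give $W_1(\nu,\Gamma_G)\ge cN^{1/p-1/2}$.
\end{enumerate}
\end{prop}

\begin{proof}
Dilate both laws by $\sqrt k$. Then $\Gamma_G$ becomes the law of a sum of $k$ independent signs, supported on $k+2\mathbb Z$. The law $\nu$ becomes $\eta^{*k}$, where $K_\eta(z)=\int(z-t/\sqrt n)^{-1}d\rho(t)$. Hence
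\[
W_1(\nu,\Gamma_G)\ge k^{-1/2}\int\operatorname{dist}(x,k+2\mathbb Z)\,d\eta^{*k}(x).
\]

(i) Here $K_\eta(z)=1/(z-1/k)$, so the atoms of $\eta$ are $\frac1{2k}\pm d$ with $1\le d\le1+\frac1{8k^2}$. Every atom of $\eta^{*k}$ is within $\frac18$ of $\frac12+k+2\mathbb Z$, and $k^{-1/2}=N^{-1/6}$.

(ii) Put $L=2\sqrt n$, $k=\lceil L^{p-2}\rceil$ and $\rho=(1-\frac1k)\delta_0+\frac1{2k}(\delta_L+\delta_{-L})$. The atoms of $\mu$ solve $(x^2-1)(x^2-L^2)=L^2/k$, so none has modulus in $[1,L]$. The fourth moment is $1+L^2/k$. Hence $\int|x|^p\,d\mu\le1+L^{p-4}(1+L^2/k)\le3$.

The atoms of the symmetric law $\eta$ solve $(x^2-1)(x^2-4)=4/k$. They are $\pm1+O(1/k)$ and $\pm2+O(1/k)$. Since the variance is one, the outer pair has mass asymptotic to $4/(9k)$. With probability bounded below, exactly one of $k$ independent samples of $\eta$ is an outer atom and the signs of the others sum to $O(\sqrt k)$. The total is then within $o(1)$ of $k+1+2\mathbb Z$. Finally, $k^{-1/2}$ has the order $N^{1/p-1/2}$.
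\end{proof}

\begin{rem}
The symmetric Bernoulli law gives $\nu=\Gamma_G$ exactly. By the triangle inequality, no other approximating measure that depends only on $G$ can give a better rate.
\end{rem}

\section{General Limit Theorem}

We now allow arbitrary probability measures. As in \cite{JOW}, we treat bounded variables by moments and then approximate. The analytic theory of convolution used there is not available for bigraphs, and we replace it by a truncation estimate.

\subsection{Truncation}

Fix $R>0$. In the notation of Lemma \ref{lem:arrow}, put $S^R=\sum_v\iota_v(a_v^R)$ and
\[
A=\sum_v|\alpha_v^R|,\qquad s^2=\sum_v\rho_v([-R,R]),\qquad \varepsilon=\sum_v\int_{|t|>R}t^{-2}\,d\rho_v .
\]
Call a letter $(v,t)$ \emph{high} if $|t|>R$ and \emph{low} otherwise. Let $H^R$ be the space of functions supported on words with only low letters. It contains $\Omega$ and reduces $S^R$. Let $\Lambda$ be multiplication by the length of the word.

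Vectors of $H^R$ need not lie in the domain of $S$, so we correct them. The correction is analogous to the interior-boundary conditions used for Nelson-type Hamiltonians \cite{LS}. For $\psi\in H^R$ define
\[
(J\psi)(\omega''\omega')=\psi(\omega')\prod_{(v,t)\text{ in }\omega''}\Big(-\frac1t\Big)
\]
when $\omega''$ has only high letters and $\omega'$ only low ones. Put $J\psi=0$ on words with no such factorization. The factorization is unique if it exists, since its factors are obtained by deleting the low letters and the high letters, respectively.

\begin{lem}\label{lem:J}
Let $\varepsilon\le1/2$ and $\psi\in H^R$. Then $J\psi$ is in the domain of $S$, and $SJ\psi=S^RJ\psi$. Moreover,
\[
\|J\psi-\psi\|^2\le2\varepsilon\|\psi\|^2,\qquad \|(\Lambda+1)(J\psi-\psi)\|^2\le22\,\varepsilon\,\|(\Lambda+1)\psi\|^2.
\]
\end{lem}

\begin{proof}
Let $J_k\psi$ be the part of $J\psi$ on words with $k$ high letters. Summing over their vertices and integrating their marks gives $\|J_k\psi\|^2\le\varepsilon^k\|\psi\|^2$. The parts are orthogonal and $\Lambda J_k=J_k(\Lambda+k)$. The bounds follow from $\sum_{k\ge1}\varepsilon^k\le2\varepsilon$ and $\sum_{k\ge1}(k+1)^2\varepsilon^k\le22\varepsilon$.

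Let $(v,t)$ be high and let $(v,t)\omega$ be admissible. By cancellation, $(v,t)\omega$ factors as above if and only if $\omega$ does. Hence $(J\psi)((v,t)\omega)=-t^{-1}(J\psi)(\omega)$, which says that $\iota_v(Q_v)J\psi=0$. By Lemma \ref{lem:arrow}, $J\psi$ is in the domain of $\iota_v(a_v)$, and $\iota_v(a_v)J\psi=\iota_v(a_v^R)J\psi$.
\end{proof}

As $R\to\infty$ we have $\varepsilon\to0$, and the spaces $H^R$ increase to a dense subspace. So $S$ is densely defined. It is symmetric and commutes with complex conjugation. By von Neumann's theorem it has a self-adjoint extension, and thus a law of the $G$-sum always exists.

\begin{prop}\label{prop:trunc}
If $\varepsilon\le1/2$, then for every self-adjoint extension of $S$ and every $z=x+iy$ with $y>0$,
\[
|g_S(z)-g_{S^R}(z)|\le\frac{10}{y^2}\Big(1+\frac{s^2}{y^2}\Big)\big(|z|+A+2s+R\big)\sqrt\varepsilon.
\]
\end{prop}

\begin{proof}
In this proof let $C=\sum_vC_v(1_{[-R,R]})$. Then $S^R-C-C^*$ is multiplication by a real function of modulus at most $A+R\Lambda$. Since $\sum_vD_v(1)\le\Lambda$, \eqref{eq:CD} and the Cauchy--Schwarz inequality give $\|C^*\psi\|\le s\|\Lambda^{1/2}\psi\|$. Taking adjoints length by length gives $\|C\psi\|\le s\|(\Lambda+1)^{1/2}\psi\|$. Thus
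\begin{equation}\label{eq:relative}
\|(z-S^R)\psi\|\le(|z|+A+2s+R)\,\|(\Lambda+1)\psi\|.
\end{equation}

Put $u=(z-S^R)^{-1}\Omega\in H^R$. The operator $S^R$ is bounded and changes length by at most one. Its resolvent is approximated by polynomials in $S^R$ with an error that decays geometrically in the degree. Hence $u$ lies in the domain of every power of $\Lambda$. Take imaginary parts in $\ip{(z-S^R)u}{\Lambda^ju}=0$ for $j=1,2$, and use $[\Lambda,C]=C$ and $[\Lambda^2,C]=C(2\Lambda+1)$. This gives
\[
y\|\Lambda^{1/2}u\|^2\le\|u\|\,\|C^*u\|,\qquad y\|\Lambda u\|^2\le\|(2\Lambda+1)u\|\,\|C^*u\|.
\]
The first inequality yields $\|C^*u\|\le s^2\|u\|/y$. With $q=s^2/y^2$, the second then yields $\|\Lambda u\|^2\le q\|u\|(2\|\Lambda u\|+\|u\|)$. So $\|\Lambda u\|\le(2q+\frac12)\|u\|$, and
\begin{equation}\label{eq:number}
\|(\Lambda+1)u\|\le2(1+q)/y.
\end{equation}

By Lemma \ref{lem:J}, $(z-S)Ju=\Omega+(z-S^R)(Ju-u)$. Apply the resolvent of the chosen extension and pair with $\Omega$. Since $\ip{Ju}\Omega=\ip u\Omega$, we obtain
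\[
|g_{S^R}(z)-g_S(z)|\le y^{-1}\|(z-S^R)(Ju-u)\|.
\]
Now use \eqref{eq:relative}, Lemma \ref{lem:J}, \eqref{eq:number} and $2\sqrt{22}<10$.
\end{proof}

\subsection{Limits of finite variance}

\begin{thm}[General limit theorem]\label{thm:general}
Let $G_n$ be a convergent sequence of bigraphs with $N_n$ vertices. Let $\mu_n$ be probability measures such that $\mu_n^{*N_n}$ converges weakly to a law $\nu$ of finite variance. Let $\nu_n$ be any law of the $G_n$-sum of copies of $\mu_n$. Then $\nu_n$ converges weakly to a probability measure $\nu_\tau$ that depends only on $\nu$ and the numbers $\tau(\pi)$. If the L\'evy measure of $\nu$ has bounded support, then $\nu_\tau$ is determined by its moments
\[
\int x^m\,d\nu_\tau=\sum_{\pi\in P(m)}\tau(\pi)\prod_{B\in\pi}k_{|B|},
\]
where $k_1,k_2,\dots$ are the classical cumulants of $\nu$.
\end{thm}

\begin{proof}
We have \eqref{eq:BP} with $\rho(\R)<\infty$. Take $R\ge1$ with $\sigma(\{\pm R\})=0$. Then
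\[
N_n\alpha_n^R\to k_1^R:=\alpha^R,\qquad N_n\int_{|t|\le R}t^{j-2}d\rho_n\to k_j^R:=\int_{|t|\le R}t^{j-2}d\rho\quad(j\ge2).
\]
Expand the $m$-th moment of $S_n^R$ by Lemma \ref{lem:moments}. A singleton has weight $\alpha_n^R$, and a block of size $j\ge2$ has weight $\int_{|t|\le R}t^{j-2}d\rho_n$. Only $O(N_n^{\#\pi-1})$ maps $c:\pi\to V_n$ fail to be injective. So the moment converges to
\[
\sum_{\pi\in P(m)}\tau(\pi)\prod_{B\in\pi}k^R_{|B|}.
\]
These limits are at most $(c_Rm)^m$ in modulus, for some constant $c_R$. By Carleman's criterion, the law of $S_n^R$ converges weakly to the unique measure $\nu^R$ with these moments.

The parameters $A$, $s^2$ and $\varepsilon$ of Proposition \ref{prop:trunc} converge to $|\alpha^R|$, $\rho([-R,R])$ and $\int_{|t|>R}t^{-2}d\rho$. The first two limits are bounded in $R$, and the third is at most $R^{-2}\rho(|t|>R)$. Hence there is a constant $c_0$ such that, for large $R$ and all $y\ge1$,
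\begin{equation}\label{eq:cauchy}
\limsup_n|g_{\nu_n}(iy)-g_{\nu^R}(iy)|\le\frac{c_0}y\,\rho(|t|>R)^{1/2}.
\end{equation}
The right side tends to zero as $R\to\infty$. So $\lim_ng_{\nu_n}(iy)$ and $\lim_Rg_{\nu^R}(iy)$ exist and agree. It follows that $\nu_n$ and $\nu^R$ have a common vague limit $\nu_\tau$. Multiplying \eqref{eq:cauchy} by $y$ and letting $y\to\infty$ gives $|\nu_\tau(\R)-1|\le c_0\,\rho(|t|>R)^{1/2}$. Thus $\nu_\tau$ has mass one and the convergence is weak. If $\rho$ has bounded support, then $\nu_\tau=\nu^R$ and $k_j^R=k_j$ for large $R$.
\end{proof}

\begin{cor}\label{cor:attraction}
Let $G_n$ be a convergent sequence of bigraphs.
\begin{enumerate}[(i)]
\item If $\mu_n^{*N_n}$ tends to the standard normal law, then the $G_n$-sums converge to the law with moments $\sum_{\pi\in P_2(m)}\tau(\pi)$. This applies, with the classical centering and scaling, to every law in the domain of attraction of the normal law, including those of infinite variance.
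\item If $\mu_n^{*N_n}$ tends to the Poisson law of parameter $\lambda$, then the $G_n$-sums converge to the law with moments $\sum_{\pi\in P(m)}\tau(\pi)\lambda^{\#\pi}$.
\end{enumerate}
\end{cor}

\begin{exa}
Random digraphs are the subject of question (3) in \cite[Section 7]{AMV}. Choose a BMT graph on $n$ vertices independently over unordered pairs, so that each direction is present with probability $p$ and both are present with probability $q$. By the bounded differences inequality, the sequence is almost surely convergent. For a pairing with $\mathrm{cr}(\pi)$ crossings and $\mathrm{ne}(\pi)$ nestings, $\tau(\pi)=q^{\mathrm{cr}(\pi)}p^{\mathrm{ne}(\pi)}$. So the limit in Corollary \ref{cor:attraction}(i) is Blitvi\'c's two-parameter Gaussian law \cite{Bl}.
\end{exa}

\section{A Counterexample with Heavy Tails}

In this section we show that Theorem \ref{thm:general} fails if $\nu$ is arbitrary. In a classical convolution, two distant atoms can cancel and return mass to the origin. Whether they cancel depends on their exact positions, which a small Boolean summand can change. That summand can in turn contain a cancellation at a much larger scale. Repeating this, we make an arbitrarily small part of the graph change the law by a fixed amount.

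Throughout the section, measures on $\R$ are symmetric, non-zero and of mass at most one. The letters $v,w$ now denote positive weights. We use that $\eta_n*\theta_n\to\eta*\theta$ vaguely whenever $\eta_n\to\eta$ vaguely and $\theta_n\to\theta$ weakly.

\subsection{Measures with two scales}

For a finitely supported positive measure $\lambda$ on $(0,\infty]$, define $\beta(\lambda)$ by
\[
K_{\beta(\lambda)}(z)=z\,h_\lambda(z),\qquad h_\lambda(z)=\int\frac{t^2}{z^2-t^2}\,d\lambda(t),
\]
where the integrand is $-1$ at $t=\infty$. The Cauchy transform is $1/(z(1-h_\lambda(z)))$. So $\beta(\lambda)$ is finitely supported, with total mass $1/(1+\lambda(\{\infty\}))$ and an atom of mass $1/(1+\lambda((0,\infty]))$ at zero. Its other atoms are the real solutions of $h_\lambda(x)=1$.

For a list of weights $\p=(v_1,w_1,\dots,v_k,w_k)$ we define a map $\Psi_\lambda^{\p}$ on measures. It is the identity for the empty list, and
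\[
\Psi_\lambda^{(\p,v,w)}(\eta)=\Psi_\lambda^{\p}\big((\eta\uplus\beta(v\lambda))*\beta(w\lambda)\big).
\]
Distances between lists are taken in $\ell^1$, after padding with zeros.

Fix $\lambda=\lambda^{\rm fin}+c\,\delta_\infty$, with $c>0$ and $\lambda^{\rm fin}$ supported in $(0,\infty)$. For $\varepsilon\ge0$ and $M>0$ put
\[
\lambda_M=\lambda^{\rm fin}+c\,\delta_M+\varepsilon\delta_\infty,\qquad
\lambda^\varepsilon=\lambda+\varepsilon\delta_\infty,\qquad
\tilde\lambda=c\,\delta_1+\varepsilon\delta_\infty.
\]
The measure $\beta(w\lambda^\varepsilon)$ is weakly continuous in $(w,\varepsilon)$. Hence $\Psi^{\p}_{\lambda^\varepsilon}(\eta)$ is vaguely continuous in $(\p,\varepsilon,\eta)$, for lists of a fixed length. The only positive atom of $\beta(w\tilde\lambda)$ is
\[
x(w)=\Big(1+\frac{wc}{1+w\varepsilon}\Big)^{1/2},\quad\text{of mass}\quad q(w)=\frac12\Big(\frac1{1+w\varepsilon}-\frac1{1+w(c+\varepsilon)}\Big).
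\]
Note that $x(w)$ is strictly increasing in $w$.

Given measures $\zeta_M$, let $\hat\zeta_M$ be the image of $\zeta_M$ under $x\mapsto x/M$. We write $\zeta_M\Rightarrow(\zeta,\tilde\zeta)$ if $\zeta_M\to\zeta$ and $\hat\zeta_M\to\tilde\zeta$ vaguely as $M\to\infty$. This convergence is preserved by Boolean convolution. If $w_M\to w>0$, the formula for $h_\lambda$ shows that $\beta(w_M\lambda_M)\Rightarrow(\beta(w\lambda^\varepsilon),\beta(w\tilde\lambda))$. For large $M$, the function $h_{\lambda_M}$ decreases from $+\infty$ to $-\varepsilon$ on $(M,\infty)$. So $\beta(w_M\lambda_M)$ has exactly one atom $x_M>M$.

\begin{lem}\label{lem:scales}
Let $\zeta_M\Rightarrow(\zeta,\tilde\zeta)$ and $w_M\to w>0$. Suppose that one of the following holds:
\begin{enumerate}[(a)]
\item $\tilde\zeta(\{x(w)\})=0$;
\item on a fixed neighborhood of $x(w)$, the measure $\hat\zeta_M$ is concentrated at $x_M/M$ for all large $M$.
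\end{enumerate}
Then
\[
\zeta_M*\beta(w_M\lambda_M)\Rightarrow\Big(\zeta*\beta(w\lambda^\varepsilon)+2q(w)\,\tilde\zeta(\{x(w)\})\,\delta_0,\ \ \tilde\zeta*\beta(w\tilde\lambda)\Big).
\]
\end{lem}

\begin{proof}
For $|x|<M$ we have $h_{\lambda_M}(x)\le h_{\lambda^{\rm fin}}(x)$, and the right side tends to zero as $|x|\to\infty$. So the atoms of $\beta(w_M\lambda_M)$ other than $\pm x_M$ stay in a bounded set. Hence
\[
\beta(w_M\lambda_M)=\theta_M+q_M(\delta_{x_M}+\delta_{-x_M}),
\]
where $\theta_M\to\beta(w\lambda^\varepsilon)$ weakly, $x_M/M\to x(w)$ and $q_M\to q(w)$. In particular the rescaled measures converge weakly, which gives the second limit.

For the first limit, $\zeta_M*\theta_M\to\zeta*\beta(w\lambda^\varepsilon)$ vaguely. In case (a), $\limsup_M\zeta_M([x_M-L,x_M+L])\le\tilde\zeta(\{x(w)\})=0$ for every $L$. In case (b), the mass of this interval eventually sits at $x_M$ and tends to $\tilde\zeta(\{x(w)\})$. By symmetry, in both cases $\zeta_M*\delta_{\pm x_M}\to\tilde\zeta(\{x(w)\})\,\delta_0$ vaguely.
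\end{proof}

\begin{lem}\label{lem:outer}
Let $\theta_M^i\Rightarrow(\theta^i,\tilde\theta^i)$ for $i=0,1$. Arbitrarily close to any list $\p$ there is a list $\p'$ of the same length, independent of $M$, such that $\Psi^{\p'}_{\lambda_M}(\theta_M^i)\to\Psi^{\p'}_{\lambda^\varepsilon}(\theta^i)$ vaguely for $i=0,1$.
\end{lem}

\begin{proof}
Perform the convolutions in order, starting with the pair $(v_k,w_k)$. Before the classical convolution with weight $w_j$, the two rescaled limits have countably many atoms, and they do not depend on $w_j$. Since $x(\cdot)$ is injective, an arbitrarily small change of $w_j$ puts both families in case (a) of Lemma \ref{lem:scales}.
\end{proof}

\subsection{Switches}

For $v>0$, $i\in\{0,1\}$ and $c=\lambda(\{\infty\})$, put
\[
\eta^i(v,\lambda)=\beta(v\lambda)*\beta(v\lambda)+i\,\mathsf m(vc)\,\delta_0,\qquad \mathsf m(u)=\frac{u^2}{2(1+u)^2}.
\]
The extra atom is the mass returned by an exact cancellation. Fix a continuous compactly supported function $f$ with $f(0)=1$. Call a pair of measures $(\theta^0,\theta^1)$ \emph{separated} if $\int f\,d\theta^0<3/10$ and $\int f\,d\theta^1>1/3$. This is an open condition for the vague topology.

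\begin{defn}
A \emph{switch} is a triple $(\p,v,\lambda)$, with $0<v\le1$ and $0<c=\lambda(\{\infty\})\le1$, such that the pair $\big(\Psi^{\p}_\lambda(\eta^i(v,\lambda))\big)_{i=0,1}$ is separated.
\end{defn}

The triple $(\emptyset,1,\delta_\infty)$ is a switch, since its pair is $(\frac14\delta_0,\frac38\delta_0)$. We first show that every switch can be imitated with probability measures.

\begin{lem}\label{lem:realize}
Let $(\p,v,\lambda)$ be a switch and let $\delta>0$. There are lists $\p^0,\p^1$ within $\delta$ of $(\p,v,v)$, and a measure $\lambda'=\lambda^{\rm fin}+c\,\delta_M$ with $M<\infty$, such that $\big(\Psi^{\p^i}_{\lambda'}(\delta_0)\big)_{i=0,1}$ is separated.
\end{lem}

\begin{proof}
Take $\varepsilon=0$, so that $2q(v)^2=\mathsf m(vc)$. Case (b) of Lemma \ref{lem:scales} applies to $\beta(v\lambda_M)*\beta(v\lambda_M)$, and the first limit is $\eta^1(v,\lambda)$. For $w\ne v$, case (a) applies to $\beta(v\lambda_M)*\beta(w\lambda_M)$. The first limit is $\beta(v\lambda)*\beta(w\lambda)$, which tends to $\eta^0(v,\lambda)$ as $w\to v$. Choose $w$ close to $v$, then $\p'$ close to $\p$ by Lemma \ref{lem:outer}, and then $M$ large. Take $\p^0=(\p',v,w)$ and $\p^1=(\p',v,v)$.
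\end{proof}

The main step is that every switch can be operated by a much smaller one.

\begin{prop}\label{prop:step}
Let $(\p,v,\lambda)$ be a switch and let $\delta>0$. There are $\varepsilon\in(0,\delta)$, $M<\infty$ and a list $\p^+$ within $\delta$ of $(\p,v,v)$ such that $(\p^+,\varepsilon,\lambda_M)$ is a switch.
\end{prop}

\begin{proof}
We first let $M\to\infty$ with $\varepsilon>0$ small and fixed. Put $\eta^i_M=\eta^i(\varepsilon,\lambda_M)$. By case (b) of Lemma \ref{lem:scales}, $\eta_M^i\Rightarrow(\eta^i,\tilde\eta^i)$ for some limits, and
\begin{equation}\label{eq:differ}
\tilde\eta^1-\tilde\eta^0=\mathsf m(\varepsilon^2)\,\delta_0\ne0.
\end{equation}
All these measures have an atom of mass $1-O(\varepsilon)$ at zero, uniformly in $M$. As $M\to\infty$, the support of $\hat\eta^i_M$ approaches the set $\{0,\pm x(\varepsilon),\pm2x(\varepsilon)\}$, and $x(\varepsilon)\to1$ as $\varepsilon\to0$.

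Let $x_*=\sqrt{1+vc}$. Fix a closed disc $U$, centered at $x_*$ and independent of $\varepsilon$, inside the strip $1<\Re z<2$. For small $\varepsilon$ and large $M$, the Cauchy transform of $\hat\eta_M^i$ is analytic near $U$ and equals $1/z+O(\varepsilon)$ there. It converges uniformly on $U$ to that of $\tilde\eta^i$. Put
\[
\zeta_M^i=\eta_M^i\uplus\beta(v\lambda_M)\Rightarrow\big(\eta^i\uplus\beta(v\lambda^\varepsilon),\ \tilde\zeta^i\big).
\]
The reciprocal Cauchy transform of $\hat\zeta_M^i$ converges uniformly on $U$ to
\[
\Phi^i(z)=z\big(1-v\,h_{\tilde\lambda}(z)\big)-K_{\tilde\eta^i}(z)=z\Big(1-\frac{vc}{z^2-1}\Big)+O(\varepsilon).
\]
The main term has exactly one zero in $U$, namely $x_*$, where its derivative is $2(1+vc)/(vc)$. By Rouch\'e's theorem, $\Phi^i$ has exactly one zero $x^i$ in $U$, and this zero is simple and real. So $x^i$ is the only atom of $\tilde\zeta^i$ in the interior of $U$, and
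\begin{equation}\label{eq:atom}
x^i\to x_*,\qquad\tilde\zeta^i(\{x^i\})\to\frac{vc}{2(1+vc)}\qquad(\varepsilon\to0).
\end{equation}
By \eqref{eq:differ}, the Cauchy transforms of $\tilde\eta^0$ and $\tilde\eta^1$ differ at every point of $U$. So do $\Phi^0$ and $\Phi^1$, and therefore $x^0\ne x^1$.

By Rouch\'e's theorem again, for large $M$ the measure $\hat\zeta_M^1$ is concentrated, in the interior of $U$, at a single point $y_M/M$, and $y_M/M\to x^1$. Choose
\[
w_M=\frac1{h_{\lambda_M}(y_M)},\qquad w=\lim_{M\to\infty}w_M=\frac1{h_{\tilde\lambda}(x^1)}.
\]
Then $w\to v$ as $\varepsilon\to0$, so these weights are positive. By construction $x_M=y_M$ and $x(w)=x^1$. Thus $\zeta_M^1$ is in case (b) of Lemma \ref{lem:scales}, while $\zeta_M^0$ is in case (a). The measures $\zeta_M^i*\beta(w_M\lambda_M)$ therefore converge on both scales, with first limits
\[
\theta^i_\varepsilon=\big(\eta^i\uplus\beta(v\lambda^\varepsilon)\big)*\beta(w\lambda^\varepsilon)+2i\,q(w)\,\tilde\zeta^1(\{x^1\})\,\delta_0 .
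\]
Lemma \ref{lem:outer} gives a list $\p_\varepsilon$ within $\varepsilon$ of $\p$ such that
\[
\Psi_{\lambda_M}^{(\p_\varepsilon,v,w_M)}(\eta_M^i)\longrightarrow\Psi_{\lambda^\varepsilon}^{\p_\varepsilon}(\theta_\varepsilon^i)\qquad(M\to\infty).
\]

Now let $\varepsilon\to0$. Then $\eta^i\to\delta_0$, and \eqref{eq:atom} gives $\theta^i_\varepsilon\to\eta^i(v,\lambda)$. So the right side of the last display tends to $\Psi_\lambda^{\p}(\eta^i(v,\lambda))$, and this pair is separated. Choose $\varepsilon$ small, then $M$ large, and put $\p^+=(\p_\varepsilon,v,w_M)$.
\end{proof}

\subsection{Failure of convergence}

\begin{thm}\label{thm:counter}
There are undirected BMT graphs $G_n$, with $N_n\to\infty$ vertices, and finitely supported symmetric probability measures $\mu_n$ such that:
\begin{enumerate}[(i)]
\item the homomorphism density in $G_n$ of every fixed graph converges;
\item $\mu_n^{\uplus N_n}$ converges weakly, and $\mu_n^{*N_n}$ converges weakly to a compound Poisson law;
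\item the laws of the $G_n$-sums of copies of $\mu_n$ do not converge, even vaguely.
\end{enumerate}
\end{thm}

\begin{proof}
Starting from $(\emptyset,1,\delta_\infty)$, Proposition \ref{prop:step} gives switches $(\p_n,c_n,\lambda_n)$, $n\ge1$, with $c_1=1$ and
\[
c_{n+1}<2^{-n},\qquad\|\p_{n+1}-(\p_n,c_n,c_n)\|_1<2^{-n},\qquad
\lambda_n=\sum_{j<n}c_j\delta_{M_j}+c_n\delta_\infty.
\]
Apply Lemma \ref{lem:realize} to the $n$-th switch with $\delta=2^{-n}$. We obtain lists $\p_n^0,\p_n^1$ and a measure $\lambda_n'$ on $(0,\infty)$. Let $\bm r_n$ be $\p_n^0$ for even $n$ and $\p_n^1$ for odd $n$. Then $\bm r_n$ converges in $\ell^1$ to a sequence with sum $\Sigma>0$. Also, $\lambda'_n$ converges in total variation to the finite measure $\lambda_*=\sum_jc_j\delta_{M_j}$. The integral of $f$ against $\Psi^{\bm r_n}_{\lambda_n'}(\delta_0)$ is less than $3/10$ for even $n$ and greater than $1/3$ for odd $n$.

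Write $\bm r_n=(v_1,w_1,\dots,v_n,w_n)$, and let $L_n$ be a large integer. Let $G_n$ have vertex classes $A_1,B_1,\dots,A_n,B_n$, of sizes $|A_j|=\lfloor L_nv_j\rfloor$ and $|B_j|=\lfloor L_nw_j\rfloor$. Join $B_j$ by all double edges to $A_i$ for $i\ge j$ and to $B_i$ for $i>j$. There are no other edges. Put $\mu_n=\beta(\lambda_n'/L_n)$.

The sum over $A_j$ has the law $\beta(|A_j|\lambda_n'/L_n)$, and likewise for $B_j$. By consistency, the law of the $G_n$-sum is $\Psi^{\bm r_n'}_{\lambda_n'}(\delta_0)$, where $\bm r_n'$ lists the class sizes divided by $L_n$. Choose $L_n\ge n$ so large that $\|\bm r_n'-\bm r_n\|_1<2^{-n}$ and the strict inequality for $f$ persists. This gives (iii).

Adjacency in $G_n$ depends only on the classes of the two vertices, by a rule that does not involve $n$. The distribution of the class of a uniform vertex converges in total variation. This gives (i).

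Finally, $\mu_n^{\uplus N_n}=\beta(N_n\lambda_n'/L_n)$ and $N_n/L_n\to\Sigma$. So \eqref{eq:BP} holds with $\gamma=0$ and $d\sigma=t^2(1+t^2)^{-1}d\bar\lambda$, where $\bar\lambda$ is the symmetrization of $\Sigma\lambda_*$. The classical limit is compound Poisson with the finite L\'evy measure $\bar\lambda$. This gives (ii).
\end{proof}

The sums in this theorem are built from finitely many Boolean and classical convolutions of finitely supported measures. The failure therefore does not depend on how one defines sums of unbounded variables.

\section{Concluding Remarks}

The results above give the optimal uniform rate in the central limit theorem and settle convergence for limits of finite variance. We have not resolved the following questions.

\begin{enumerate}[(1)]
\item By Theorem \ref{thm:general}, the limit in Theorem \ref{thm:counter} has infinite variance, but our construction gives no upper bound on its tails. We do not know the exact tail condition under which convergence holds along every convergent graph sequence. In particular, the case of non-Gaussian stable limits remains open.

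\item We proved that the $G$-sum is essentially self-adjoint when the variances are finite. We do not know whether this holds for all probability measures and every finite bigraph.

\item The lower bounds of Proposition \ref{prop:sharp} use graphs for which $\Gamma_G$ is supported on a lattice. For which graph sequences does the classical rate $N^{-1/2}$ hold?
\end{enumerate}

\end{document}
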